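# An exact criterion for optimal mixing, and the cutoff profile, of mean-field Glauber dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov and Otto gave sufficient conditions for the Glauber dynamics of a mean-field spin system to mix in $O(n\log n)$ steps. We give a condition that is necessary and sufficient, for every analytic interaction and every smooth interaction whose free energy has finitely many critical points. The free energy must have one nondegenerate minimum, and every other critical point must be a strict saddle. If this fails, mixing takes at least order $n^{4/3}$ steps, and this exponent is sharp. If it holds and there are no saddles, we determine the total variation cutoff profile from every initial configuration.

## 1. Introduction

### 1.1 Setting

Fix $q\ge2$. Let $e_1,\dots,e_q$ be the standard basis of $\mathbb R^q$, let $\mathcal P$ be the probability simplex, and let $\mathcal P^\circ$ be its relative interior. Throughout, $V$ is $C^2$ on a neighbourhood of $\mathcal P$ and $C^3$ on a neighbourhood of $\mathcal P^\circ$. On $\{e_1,\dots,e_q\}^n$ consider
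$$\mu(\sigma)\propto e^{-nV(L(\sigma))},\qquad L(\sigma)=\frac1n\sum_i\sigma_i .$$
The Glauber kernel $P$ chooses a uniform site and resamples its spin from $\mu$ given the other spins. Put $d_\sigma(t)=\|P^t(\sigma,\cdot)-\mu\|_{\rm TV}$. Let $t_{\rm mix}(\varepsilon)$ be the least $t$ with $\max_\sigma d_\sigma(t)\le\varepsilon$, let $t_{\rm mix}=t_{\rm mix}(1/4)$, and let $t_{\rm rel}$ be the inverse spectral gap.

The free energy $F$ and the drift $b$ are
$$F(z)=V(z)+\sum_kz_k\log z_k,\qquad b(z)=g(z)-z,\qquad g_k(z)=\frac{e^{-\partial_kV(z)}}{\sum_le^{-\partial_lV(z)}}.$$
Critical points and Hessians refer to the restriction of $F$ to $\mathcal P^\circ$.

### 1.2 Previous results

Kovchegov and Otto [KO, Theorem 9.2] prove $t_{\rm mix}=O(n\log n)$ when $V(z)=\sum_kV_k(z_k)$ is concave and $g$ satisfies two contraction conditions.

More is known for particular models. Cutoff was proved for the Curie–Weiss model in [LLP], and other two-spin models are treated in [CHK, SMZ]. For the Curie–Weiss–Potts model with $q\ge3$, Cuff et al. [C+] prove cutoff below the spinodal point and $t_{\rm mix}\asymp n^{4/3}$ at that point. The limit profile of the Curie–Weiss model was found in [KP].

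The strongest general results I know are the following.

- Barbour, Brightwell and Luczak [BBL] prove cutoff to quasi-equilibrium for density dependent chains started in a compact subset of the basin of a linearly stable fixed point.
- Jonasson [J] proves cutoff, with explicit location and window $O(n)$, for a broad class of mean-field chains under a global Lyapunov condition. He lifts this to spin dynamics under a spectral condition. He also proves exponentially slow mixing when the drift has two nondegenerate attracting zeros.

The conditions for fast mixing in [KO] and [J] force $b$ to have a single zero. These general results do not decide the mixing time when a single well coexists with saddles or degenerate critical points, and they do not give a limit profile.

### 1.3 New results

A critical point is a *strict saddle* if its Hessian has a negative eigenvalue. It may be degenerate, non-isolated, or a local maximum. Our condition is:

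> **(S)** $F$ has a critical point $z^*$ with positive definite Hessian, and every other critical point is a strict saddle.

Call $V$ *tame* if it is real analytic on $\mathcal P^\circ$, or if $F$ has finitely many critical points.

**Theorem 1.** There are $c,C>0$, depending on $V$, such that the following hold for all large $n$.

(a) If (S) fails, then $t_{\rm mix}\ge cn^{4/3}$ and $t_{\rm rel}\ge cn^{4/3}$.

(b) If (S) holds, then $t_{\rm mix}\le Cn\log^2n$.

(c) If (S) holds and $V$ is tame, then $cn\log n\le t_{\rm mix}\le Cn\log n$ and $cn\le t_{\rm rel}\le Cn$.

Thus, for every tame $V$, with no concavity or separability assumption,
$$t_{\rm mix}=O(n\log n)\iff t_{\rm rel}=O(n)\iff\text{(S)}.$$
By [C+], the exponent $4/3$ cannot be increased. Section 7 gives a concave separable model that satisfies (S) and has saddles.

For the second theorem, suppose that $z^*$ is the only critical point and is nondegenerate. On $T=\{v\in\mathbb R^q:\sum v_k=0\}$ define
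$$\langle u,v\rangle=\sum_k\frac{u_kv_k}{z_k^*},\qquad A=-Db(z^*)|_T,\qquad \lambda=\min\{1,\lambda_{\min}(A)\}.$$
The operator $A$ is self-adjoint and positive definite. Let $\varphi_\tau$ be the flow of $\dot z=b(z)$, and set
$$\Psi(z)=\lim_{\tau\to\infty}e^{\lambda\tau}(\varphi_\tau(z)-z^*),\qquad
\Theta(z)=\Big(\lambda|\Psi(z)|^2+\mathbf 1_{\{\lambda=1\}}\sum_k\frac{z_k(1-z_k)}{z_k^*}\Big)^{1/2}.$$

**Theorem 2.** Suppose $F$ has exactly one critical point, and that it is nondegenerate. Then $\Theta$ is well defined and continuous, and $\Theta_*=\max_{\mathcal P}\Theta>0$. For every $\theta\in\mathbb R$, uniformly in $\sigma$,
$$d_\sigma\Big(\Big\lfloor\frac{n\log n}{2\lambda}+\theta n\Big\rfloor\Big)=\operatorname{erf}\Big(\frac{e^{-\lambda\theta}\,\Theta(L(\sigma))}{\sqrt8}\Big)+o(1).$$
Consequently, for $0<\varepsilon<1$,
$$t_{\rm mix}(\varepsilon)=\frac{n\log n}{2\lambda}+\frac n\lambda\log\frac{\Theta_*}{\sqrt8\,\operatorname{erf}^{-1}(\varepsilon)}+o(n).$$

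Theorem 2 applies to every model satisfying the hypotheses of [KO] (see Section 7). For the models covered by [J], the leading term is already known. The new content is the profile, and hence the exact term of order $n$. I make no claim about cutoff in the presence of saddles, or about whether the extra logarithm in Theorem 1(b) is needed.

**Sources of ideas.** Logarithmic escape times from saddles go back to Kifer [Ki]. Using the distance to an invariant manifold as a Lyapunov function is an idea from stochastic approximation [Pe]. For Langevin diffusions, strict saddle conditions yield Poincaré inequalities [MS, LE]. The bound on the length of analytic gradient trajectories is due to Łojasiewicz [Lo]. Grouping sites by their initial spin comes from [LLP], and comparison with an evolving tilted measure is in the spirit of Lacoin [La].

## 2. Preliminaries

Constants $c,C>0$ depend only on $V$ unless stated otherwise, and $n$ is large. Let $X_t$ be the chain, $Z_t=L(X_t)$, and $d=q-1$. We write $\Delta$ for a one-step increment. Expectations of increments are conditional on the present state. Balls $B(z,r)$ are open balls in the affine hull of $\mathcal P$ for a fixed Euclidean norm. Under (S) we use the norm of $\langle\cdot,\cdot\rangle$.

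If $Z_t=z$ and the chosen site has spin $e_k$, its new spin has law $p^k(z)$, where $p^k_l(z)\propto\exp(-nV(z+(e_l-e_k)/n))$. By Taylor's theorem,
$$p^k(z)=g(z)+O(1/n),\qquad \mathbb E\,\Delta Z=b(Z)/n+O(n^{-2}),\qquad|\Delta Z|\le C/n.\tag{1}$$
The map $g$ is Lipschitz, and its coordinates are bounded below by a positive constant.

For $z\in\mathcal P^\circ$ and $v\in T$,
$$DF(z)v=\sum_kv_k\log\frac{z_k}{g_k(z)}.\tag{2}$$
So the critical points are exactly the zeros of $b$ in $\mathcal P$, and they form a compact subset of $\mathcal P^\circ$. On compact subsets of $\mathcal P^\circ$, (2) also gives
$$DF(z)b(z)\le-c|b(z)|^2,\qquad|DF(z)|\le C|b(z)|.\tag{3}$$
At a critical point $s$, put $\langle u,v\rangle_s=\sum u_kv_k/s_k$ and $A_s=-Db(s)|_T$. Differentiating (2) gives
$$D^2F(s)(u,v)=\langle A_su,v\rangle_s.\tag{4}$$
Thus $A_s$ is self-adjoint and has the signature of the Hessian.

Since $x\log x$ has slope $-\infty$ at $0$, every minimizer of $F$ on $\mathcal P$ is interior. Under (S), $z^*$ is therefore the unique minimizer.

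By Stirling's formula, for each possible value $z$ of $L$,
$$\mu(L=z)\propto k_n(z)e^{-nF(z)},\tag{5}$$
where $k_n\asymp1$ on compact subsets of $\mathcal P^\circ$ and $k_n\le Cn^{d/2}$ everywhere.

The kernel $P$ is an average of orthogonal projections in $L^2(\mu)$, so its spectrum is nonnegative. We use the standard inequalities [LP, §12.2]
$$(1-1/t_{\rm rel})^t\le2\max_\sigma d_\sigma(t),\qquad t_{\rm mix}\ge(t_{\rm rel}-1)\log2.\tag{6}$$

**Lemma 3.** For a set $I$ of $m$ sites, let $U_I(\eta)=\sum_{i\in I}(\eta_i-L(\eta))$. For all $t$,
$$\mathbb E\,|U_I(X_t)-(1-1/n)^tU_I(X_0)|^2\le Cm.$$

*Proof.* By (1), $\mathbb E\Delta U_I=-U_I/n+O(m/n^2)$, because the terms involving $g$ cancel. The increment is $O(1)$ if the chosen site lies in $I$, and $O(m/n)$ otherwise. Hence
$$U_I(X_{t+1})=(1-1/n)U_I(X_t)+O(m/n^2)+M_{t+1},$$
where the $M_t$ are martingale differences with $\mathbb E|M_t|^2\le Cm/n$. Iterate and sum the geometric series. ∎

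## 3. Lower bounds

**Bounds valid for every $V$.** Take $|I|=\lfloor n/2\rfloor$, and start with spin $e_1$ on $I$ and $e_2$ elsewhere. By Lemma 3, at time $\lfloor\frac14n\log n\rfloor$ we have $|U_I|\ge cn^{3/4}$ with probability $1-o(1)$. Letting $t\to\infty$ in the lemma gives $\mathbb E_\mu|U_I|^2\le Cn$. Hence $t_{\rm mix}\ge cn\log n$.

The function $\mathbf 1\{\eta_1=e_1\}$ has variance at least $c$ and Dirichlet form at most $1/n$. Hence $t_{\rm rel}\ge cn$.

**Proof of Theorem 1(a).** Let $s$ minimize $F$, and put $\rho=n^{-1/3}$.

- If the Hessian at $s$ has a unit null vector $e$, put $a_\pm=s\pm2\rho e$.
- Otherwise, since (S) fails, there is another critical point $s'$ with positive semidefinite Hessian. Put $a_+=s$ and $a_-=s'$.

In both cases the balls $B(a_\pm,\rho)$ are disjoint. Choose $a\in\{a_+,a_-\}$ with $\mu(L\in B(a,\rho))\le1/2$. Since $n\rho^3=1$, Taylor expansion at the relevant critical point gives
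$$nF(a+v)=nF(a)+nQ(v)+O(1)\qquad(|v|\le\rho),$$
where $Q$ is a fixed nonnegative quadratic form. On a lattice cell of diameter $O(1/n)$, the function $nQ$ varies by $O(1)$. So (5) yields
$$\frac{\mu(L\in B(a,\rho))}{\mu(L\in B(a,\rho/2))}\le C\,\frac{\int_{|v|\le2\rho}e^{-nQ(v)}dv}{\int_{|v|\le\rho/4}e^{-nQ(v)}dv}\le C\,8^d .$$
The last step uses $Q(8v)\ge Q(v)$.

Let $f=(1-|L-a|/\rho)_+$. Its support has measure at most $1/2$, so
$$\operatorname{Var}_\mu f\ge\tfrac12\mathbb E_\mu f^2\ge\tfrac18\mu(L\in B(a,\rho/2)).$$
One step changes $f$ by at most $C/(n\rho)$. By reversibility, its Dirichlet form is at most $C(n\rho)^{-2}\mu(L\in B(a,\rho))$. Therefore $t_{\rm rel}\ge c(n\rho)^2=cn^{4/3}$, and (6) gives the bound on $t_{\rm mix}$. ∎

## 4. Passing the saddles

We use two classical theorems.

**Centre-stable manifold theorem** [SSTC, Chapter 5]. Let a $C^2$ vector field vanish at $s$. Let $E^u$ be the spectral subspace of its linearization for eigenvalues with positive real part, and let $E$ be the complementary spectral subspace. There is a $C^2$ map $\gamma$ from a neighbourhood of $0$ in $E$ to $E^u$, with $\gamma(0)=0$ and $D\gamma(0)=0$, such that the field is tangent to $\{s+x+\gamma(x)\}$.

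**Łojasiewicz's inequality** [Lo]. If $F$ is analytic near a critical point $s$, then $|F-F(s)|^{\vartheta}\le C|DF|$ near $s$, for some $\vartheta\in(0,1)$.

**Lemma 4.** For each strict saddle $s$ there are $r,c,C>0$ such that, from every initial state,
$$\Pr\big(Z_j\in B(s,r)\text{ for all }j\le t\big)\le Cne^{-ct/n}.$$

*Proof.* In this proof we use the inner product $\langle\cdot,\cdot\rangle_s$. Apply the centre-stable manifold theorem to $b$. By (4), $E^u\ne\{0\}$, and $-A_s$ is positive definite on $E^u$. For $z=s+x+y$ with $x\in E$ and $y\in E^u$, put $u(z)=y-\gamma(x)$.

The $C^1$ function $Du(z)b(z)$ vanishes where $u=0$. Its derivative in $y$ at $s$ is $-A_s|_{E^u}$. Integrating in $y$ from $\gamma(x)$ gives $Du(z)b(z)=(-A_s+o(1))u(z)$ as $z\to s$. Hence $\langle u,Du\,b\rangle_s\ge c|u|^2$ near $s$.

Since $Du(s)\neq0$, some $e_l-e_k$ lies outside its kernel. Near $s$, the jump $(e_l-e_k)/n$ has probability bounded below. Together with (1), this gives
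$$\mathbb E\Delta u=n^{-1}Du\,b+O(n^{-2}),\qquad\mathbb E|\Delta u|^2\ge cn^{-2},\qquad|\Delta u|\le C/n.$$

Let $R=K+n|u(Z)|^2$, with $K\ge1$ to be chosen. Then $\Delta R=2n\langle u,\Delta u\rangle_s+n|\Delta u|^2$. If $r$ is small, the error $O(|u|/n)$ in $\mathbb E\Delta R$ is absorbed by $n\mathbb E|\Delta u|^2$. So on $B(s,r)$,
$$\mathbb E\Delta R\ge2c_1(|u|^2+1/n),\qquad(\Delta R)^2\le C_1(|u|^2+1/n),$$
with constants independent of $K$. Take $K\ge C_1/c_1$. The identity
$$\frac1{R+\Delta R}-\frac1R=-\frac{\Delta R}{R^2}+\frac{(\Delta R)^2}{R^2(R+\Delta R)}$$
and the bound $R+\Delta R\ge K$ give
$$\mathbb E\Delta(1/R)\le-\frac{c_1(|u|^2+1/n)}{R^2}\le-\frac{c_1}{Kn}\cdot\frac1R.$$
The expectation of $1/R_t$ on the event in the lemma is thus at most $e^{-ct/n}$. On that event $R_t\le Cn$, which proves the claim. ∎

Assume (S) in the rest of this section and in Section 5. By (4), we can fix $\kappa>0$ and a ball $B_*=B(z^*,r_*)$, with closure in $\mathcal P^\circ$, such that for $z,z'\in B_*$,
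$$\langle z-z',b(z)-b(z')\rangle\le-\kappa|z-z'|^2,\qquad\|g(z)-g(z')\|_{\rm TV}\le\tfrac14.\tag{7}$$
Put $N=\lfloor n\log^3n\rfloor$.

**Proposition 5.** From every initial state,
$$\Pr(Z_t\in B_*\text{ for all }t_n\le t\le N)\ge1-n^{-2},$$
where $t_n=\lceil Cn\log^2n\rceil$. One may instead take

- $t_n=\lceil Cn\log n\rceil$ if $V$ is tame;
- $t_n=\lceil Cn\rceil$ if $z^*$ is the only critical point;
- $t_n=0$ if $Z_0\in B(z^*,r_*/2)$.

*Proof.* **Step 1: a smoothed path.** Put $\xi=n^{-1/3}$ and
$$x(\tau)=Z_0+\int_0^\tau b(Z_{\lfloor nv\rfloor})\,dv,\qquad0\le\tau\le N/n.$$
By (1) and Azuma's inequality, with probability at least $1-n^{-3}$ we have $|x(\tau)-Z_{\lfloor n\tau\rfloor}|\le\xi$ for all such $\tau$. We work on this event. Then $\dot x=b(x)+O(\xi)$ almost everywhere.

By (7), once $x$ enters the closure of $B(z^*,r_*/2)$ it stays there, and then $Z$ stays in $B_*$. Let $\tau_*$ be the entrance time, truncated at $N/n$. It suffices to show $\tau_*\le t_n/n$. The last case of the proposition is now immediate.

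Since $\dot x_k\ge c-x_k$, the path lies in a fixed compact set $\mathcal K\subset\mathcal P^\circ$ for $\tau\ge1$. For such $\tau$, (3) gives
$$\frac d{d\tau}F(x)\le-c|b(x)|^2+C\xi^2,\qquad\text{and hence}\qquad\int_1^{N/n}|b(x)|^2d\tau\le C.\tag{8}$$
If $z^*$ is the only critical point, then $|b(x)|\ge c$ on $[1,\tau_*)$, so $\tau_*\le C$.

**Step 2: the path cannot stall.** The strict saddles form a compact set, because $z^*$ is an isolated critical point. Cover them by finitely many balls $B(s_j,r_j/2)$, with $r_j$ from Lemma 4. Let $\tau_0=C_0\log n$ with $C_0$ large. By Lemma 4 and a union bound, with probability at least $1-n^{-3}$, the chain never spends $n\tau_0/2$ consecutive steps in a single $B(s_j,r_j)$ before time $N$. We work on this event too.

We claim that, for some constant $\delta>0$, the path $x$ has diameter at least $\delta$ on every interval $[\tau,\tau+\tau_0]\subset[1,\tau_*]$. If $x(\tau)\in B(s_j,r_j/2)$, the path moves by at least $r_j/2-\xi$. Otherwise $|b(x(\tau))|\ge c$ by compactness, and
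$$x(\tau+v)-x(\tau)=v\,b(x(\tau))+O(v^2+\xi)$$
is bounded away from zero for a small fixed $v$. This proves the claim.

Let $J$ be the number of consecutive intervals of length $\tau_0$ that fit in $[1,\tau_*]$. Then $\tau_*\le1+(J+1)\tau_0$. By (8) and Cauchy–Schwarz,
$$J\delta\le\int_1^{1+J\tau_0}|\dot x|\,d\tau\le C\sqrt{J\tau_0}+o(1).$$
Thus $J\le C\log n$, which proves the general case. It remains to show that $J\le C$ when $V$ is tame.

**Step 3: finitely many critical points.** Suppose there are $M$ of them, and surround each by a ball of radius $\delta/(4M)$. A path of diameter at least $\delta$ has length at least $\delta/2$ outside these balls, as one sees by projecting onto a line. Outside the balls $|b(x)|\ge c$, so $|b(x)|^2\ge c'|\dot x|$. Each of the $J$ intervals therefore contributes at least $c'\delta/2$ to the integral in (8). Hence $J\le C$.

**Step 4: analytic $V$.** By Łojasiewicz's inequality and compactness, the set $\mathcal C$ of critical values is finite. Using (3) as well, there is $\vartheta\in(0,1)$ such that
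$$\omega(F(z))\le C|b(z)|\quad\text{on }\mathcal K,\qquad\text{where }\omega(y)=\operatorname{dist}(y,\mathcal C)^\vartheta.$$
Put $\Phi(y)=\int_0^y(\omega(v)+\xi)^{-1}dv$. Since $\vartheta<1$, this function is bounded on $F(\mathcal K)$ uniformly in $n$. By (8),
$$\frac d{d\tau}\Phi(F(x))\le-\frac{c|b(x)|^2}{|b(x)|+\xi}+C\xi\le-c|\dot x|+C'\xi.$$
So $x$ has length at most $C$ on $[1,N/n]$, and $J\le C/\delta$. ∎

## 5. Coupling near the minimum

Couple two chains $X,X'$ by choosing the same site and coupling the two new spins maximally. Let $H_I$ be the number of disagreements in a set $I$ of sites, let $H$ be the total number, and let $D=n(Z-Z')$. Note that $|D|\le CH$. The Hamming distance $H$ need not contract, even in $B_*$, so we modify it.

**Lemma 6.** Let $\mathcal E_t$ be the event that $Z_j,Z'_j\in B_*$ for all $j\le t$. Let $\Gamma=\mathbb E[H(0)+|D(0)|^2]$. Then
$$\mathbb E\big[H(t)+|D(t)|^2;\mathcal E_t\big]\le Ce^{-ct/n}\,\Gamma,$$
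$$\mathbb E[H_I(t);\mathcal E_t]\le Ce^{-ct/n}\Big(\mathbb EH_I(0)+\frac{|I|}n\sqrt\Gamma\Big).$$

*Proof.* Suppose $Z,Z'\in B_*$. By (1) and (7), a chosen disagreement is removed with probability at least $1/2$. A chosen agreement becomes a disagreement with probability at most $C|D|/n$. Indeed, this probability is zero if $D=0$, and otherwise $|D|\ge c$ and (1) applies. Hence
$$n\,\mathbb E\Delta H_I\le-\tfrac12H_I+C|I||D|/n.\tag{9}$$
The vector $D$ changes with probability at most $CH/n$, and $\mathbb E\Delta D=b(Z)-b(Z')+O(1/n)$. By (7),
$$n\,\mathbb E\Delta|D|^2\le-2\kappa|D|^2+CH.$$
For a small fixed $\epsilon>0$, the function $G=H+\epsilon|D|^2$ therefore satisfies
$$n\,\mathbb E\Delta G\le-\tfrac14H-2\kappa\epsilon|D|^2+C|D|\le-2c_1G+C_1.$$
This is at most $-c_1G$ when $H\ge C_1/c_1$.

To handle smaller $H$, note that $H$ decreases by one with probability at least $H/(2n)$, and increases by one with probability at most $C_2H/n$, where $C_2\ge1$. With $\zeta=1/(4C_2)$,
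$$n\,\mathbb E\Delta(1-\zeta^H)\le-\tfrac14H\zeta^{H-1}(1-\zeta).$$
The right side is nonpositive, and is bounded away from zero for $1\le H\le C_1/c_1$. For a large constant $M$, the function $\widetilde G=G+M(1-\zeta^H)$ thus satisfies $n\,\mathbb E\Delta\widetilde G\le-c_1G$ whenever $H\ge1$. This also holds when $H=0$, since the chains then stay equal.

Since $G\le\widetilde G\le(1+M)G$, iteration gives the first bound. That bound implies $\mathbb E[|D(t)|;\mathcal E_t]\le Ce^{-ct/n}\sqrt\Gamma$. Inserting this in (9) and iterating gives the second. ∎

**Proof of Theorem 1(b) and (c).** Couple two chains from arbitrary initial states. Apply Proposition 5 to each, and apply Lemma 6 from time $t_n$, with $\Gamma\le Cn^2$. For $t_n\le t\le N$,
$$\max_\sigma d_\sigma(t)\le2n^{-2}+Cn^2e^{-c(t-t_n)/n}.$$
This is at most $3n^{-2}$ at $t=t_n+\lceil C'n\log n\rceil$, which gives both upper bounds on $t_{\rm mix}$. For this $t$, (6) gives $t_{\rm rel}\le Ct/\log n$, which is $O(n)$ in the tame case. The lower bounds were proved in Section 3. ∎

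## 6. The profile

Assume the hypothesis of Theorem 2. We construct a tilt of $\mu$ whose evolution can be computed, and then show that the chain merges with it.

### 6.1 The flow

The flow preserves $\mathcal P$. As in Step 1 of Proposition 5, it enters $B_*$ within a bounded time. For a start in $B_*$, the vector $v(\tau)=\varphi_\tau(z)-z^*$ satisfies $\dot v=-Av+O(|v|^2)$, and $|v(\tau)|\le e^{-\kappa\tau}|v(0)|$ by (7). Integrating $\frac d{d\tau}|v|\le(-\lambda+C|v|)|v|$ improves this to $|v(\tau)|\le Ce^{-\lambda\tau}|v(0)|$. Therefore
$$e^{\lambda\tau}v(\tau)=e^{(\lambda-A)\tau}v(0)+\int_0^\tau e^{(\lambda-A)(\tau-u)}\,O\big(|v(0)|^2e^{-\lambda u}\big)\,du.$$
The contractions $e^{(\lambda-A)\tau}$ converge to the orthogonal projection $\Pi$ onto $\ker(A-\lambda)$. Hence the limit defining $\Psi$ exists uniformly on $\mathcal P$. So $\Psi$ is continuous, and $A\Psi=\lambda\Psi$.

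Moreover $\Psi(z^*+v)=\Pi v+O(|v|^2)$. If $\lambda<1$, then $\Pi\ne0$, so $\Theta_*>0$. If $\lambda=1$, the second term in the definition of $\Theta$ gives $\Theta_*>0$.

We also need the estimate
$$\mathbb E|Z_t-\varphi_{t/n}(Z_0)|^2\le C/n\qquad(t\le N).\tag{10}$$
To prove it, let $y_t=Z_t-\varphi_{t/n}(Z_0)$. By (1),
$$\mathbb E\Delta|y_t|^2\le\tfrac2n\big\langle y_t,\,b(Z_t)-b(\varphi_{t/n}(Z_0))\big\rangle+Cn^{-2}.$$
Gronwall's inequality gives (10) for $t\le Cn$. After that time, both points lie in $B_*$ except with probability $n^{-2}$, by Proposition 5. Then (7) gives $\mathbb E|y_{t+1}|^2\le(1-2\kappa/n)\mathbb E|y_t|^2+Cn^{-2}$, and (10) follows.

### 6.2 A smoothing lemma

Fix the initial state $\sigma$, and from now on write $z=L(\sigma)$. Define blocks $I_a=\{i:\sigma_i=e_a\}$, of sizes $m_a=nz_a$. Put
$$W_a(\eta)=m_a^{-1/2}\sum_{i\in I_a}(\eta_i-z^*),\qquad Y(\eta)=\sqrt n\,(L(\eta)-z^*)=\sum_a\sqrt{z_a}\,W_a(\eta),$$
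with $W_a=0$ for an empty block. Write $W=(W_a)_a\in T^q$. For nonempty blocks,
$$W_a=m_a^{-1/2}U_{I_a}+\sqrt{z_a}\,Y.\tag{11}$$

Call a law *symmetric* if it is invariant under permutations of sites within blocks. The dynamics preserves symmetry, and $P^t(\sigma,\cdot)$ is symmetric. A symmetric law is uniform given $W$. So the total variation distance between two symmetric laws equals that between their laws of $W$.

**Lemma 7.** Let $0<\epsilon\le1$, $K\ge1$ and $n\ge2/\epsilon$. Suppose $X_0,X_0'$ have symmetric laws and can be coupled so that $\mathbb EH_{I_a}\le\delta\sqrt{m_a}$ for every $a$. Suppose both chains satisfy $\mathbb E|Y|^2\le K^2$ at all times up to $\epsilon n$. Then their laws at time $\lfloor\epsilon n\rfloor$ are within total variation distance $C(K\sqrt\epsilon+\delta/\sqrt\epsilon)$.

*Proof.* Compare each chain with the *free chain*, which has the same initial law but resamples the chosen spin from $z^*$. By (1), the relative entropy of $p^k(Z)$ with respect to $z^*$ is at most $C(|Z-z^*|^2+n^{-2})$. By the chain rule, the relative entropy of the two path laws is at most $C\epsilon K^2$. By Pinsker's inequality, replacing both chains by free chains costs at most $CK\sqrt\epsilon$.

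Free chains preserve symmetry, so it remains to compare their laws of $W$. First take two deterministic initial states that differ at one site $i\in I_a$. Condition on the sequence of chosen sites, and let $M$ be the number of distinct chosen sites in $I_a$. If $i$ was chosen, the conditional laws agree. Otherwise they differ only in that a Multinomial$(M,z^*)$ count vector in block $a$ is shifted by some $e_k-e_l$.

This shift costs at most $C(1+M)^{-1/2}$ in total variation. To see this, condition on the combined count $M'$ of types $k$ and $l$. A unit shift of a binomial law costs its largest atom, here at most $C(1+M')^{-1/2}$. Now average over $M'$.

We have $\mathbb EM\ge c\epsilon m_a$. Also $\operatorname{Var}M\le\mathbb EM$, because the events that different sites are chosen are negatively correlated. By Chebyshev's inequality, $\mathbb E(1+M)^{-1/2}\le C/\sqrt{\epsilon m_a}$.

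Finally, change the initial state one site at a time and average over the initial coupling. The two laws of $W$ are then within $\sum_{a:m_a>0}C\,\mathbb EH_{I_a}/\sqrt{\epsilon m_a}\le C\delta/\sqrt\epsilon$. ∎

### 6.3 Tilted measures

By compactness, it suffices to prove Theorem 2 along sequences $\sigma=\sigma^{(n)}$ for which $z$ converges to some $z^\infty$. We may also pass to further subsequences. Define
$$h_a=\Psi(z)+\mathbf 1_{\{\lambda=1\}}(e_a-z),\qquad w_a=\sqrt{z_a}\,h_a,$$
$$\ell(\eta)=\sum_a\langle w_a,W_a(\eta)\rangle=n^{-1/2}\sum_a\sum_{i\in I_a}\langle h_a,\eta_i-z^*\rangle.$$
Then $\sum_az_ah_a=\Psi(z)$ and $|w|^2=\Theta(z)^2/\lambda$. For $\alpha\ge0$, let
$$f_\alpha=\exp\Big(\alpha\ell-\frac{\alpha^2|w|^2}{2\lambda}\Big),\qquad\nu_\alpha=\frac{f_\alpha\,\mu}{\mathbb E_\mu f_\alpha}.$$
The law $\nu_\alpha$ is symmetric.

**Lemma 8.** For every $K$, $\sup_n\mathbb E_\mu e^{K|W|}<\infty$. Along a subsequence, $\ell$ converges in law under $\mu$ to $N(0,\Theta(z^\infty)^2/\lambda^2)$. Along this subsequence, for every fixed $\alpha$,
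$$\mathbb E_\mu f_\alpha\to1,\qquad\limsup_n\mathbb E_{\nu_\alpha}|W-\alpha w/\lambda|^2\le qd/\lambda.$$

*Proof.* We have $F(y)-F(z^*)\asymp|y-z^*|^2$ on $\mathcal P$. So (5) gives
$$\mu(L=y)\le Cn^{-d/2}e^{-cn|y-z^*|^2},$$
which bounds all exponential moments of $Y$. Given $L$, the coordinates of $U_{I_a}$ are centred hypergeometric variables. By Hoeffding's inequality for sampling without replacement, $m_a^{-1/2}U_{I_a}$ is uniformly sub-Gaussian. The first claim follows from (11).

Let $\pi=(z^*)^{\otimes n}$. Under $\pi$, the $W_a$ are independent and $\mathbb E_\pi|W_a|^2\le d$. Pass to a subsequence along which they converge in law. Call block $a$ *large* if $z_a^\infty>0$, and *small* otherwise. For a large block, the limit is a standard Gaussian on $(T,\langle\cdot,\cdot\rangle)$.

Since $g(z^*)=z^*$,
$$\frac{d\mu}{d\pi}\propto\exp\big(-n[V(L)-V(z^*)-DV(z^*)(L-z^*)]\big).$$
By (4), the exponent equals $-\frac12\langle Y,(A-\mathrm{Id})Y\rangle+o(1)$, uniformly for bounded $W$. Since $W$ is tight under $\mu$, its law converges to the limit under $\pi$, reweighted by the exponential of this quadratic form and normalized.

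In the limit, $Y$ and $\ell$ involve only the large blocks. The small blocks therefore keep their laws and remain independent of the large ones. The large blocks form a centred Gaussian vector with inverse covariance
$$\mathcal A=\mathrm{Id}+\iota(A-\mathrm{Id})\iota^*,\qquad\iota v=\big(\sqrt{z_a^\infty}\,v\big)_a.$$
Here $\iota$ is an isometry. So $\mathcal A$ acts as $A$ on the range of $\iota$, and as the identity on its orthogonal complement. In particular $\mathcal A\ge\lambda$.

The vector $(\sqrt{z_a^\infty}(e_a-z^\infty))_a$ lies in that complement. Since $A\Psi=\lambda\Psi$, the limit $w^\infty$ of $w$ satisfies $\mathcal Aw^\infty=\lambda w^\infty$. Hence the limit of $\ell$ is a centred Gaussian with variance $|w^\infty|^2/\lambda$.

Tilting the limit law by $e^{\alpha\ell}$ shifts the mean of the large blocks to $\alpha w^\infty/\lambda$. It changes neither their covariance nor the laws of the small blocks. The exponential moment bound gives convergence of all the required expectations. ∎

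**Lemma 9.** Uniformly for $\alpha$ in a bounded interval,
$$\|Pf_\alpha-f_{\alpha e^{-\lambda/n}}\|_{L^1(\mu)}=O(n^{-3/2}).$$

*Proof.* Write $\mathcal R$ for any term of size $O(n^{-3/2}(1+|W|^2))$. We have $g(L)-z^*=(\mathrm{Id}-A)(L-z^*)+O(|L-z^*|^2)$. So (1) gives
$$\mathbb E\Delta\ell=\tfrac1n\big[(1-\lambda)\langle\Psi(z),Y\rangle-\ell\big]+\mathcal R=-\lambda\ell/n+\mathcal R.$$
The second equality is trivial if $\lambda=1$. If $\lambda<1$, it holds because $\ell=\langle\Psi(z),Y\rangle$.

If the old and new spins were independent with law $z^*$, the pairing of their difference with $h_a$ would have second moment $2|h_a|^2$. The actual spin counts in block $a$ differ from $m_az^*$ by $\sqrt{m_a}W_a$. The law of the new spin differs from $z^*$ by $O((1+|Y|)/\sqrt n)$. Hence
$$\mathbb E(\Delta\ell)^2=2|w|^2/n+\mathcal R.$$
Since $|\Delta\ell|\le C/\sqrt n$, expanding $e^{\alpha\Delta\ell}$ gives
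$$Pf_\alpha/f_\alpha=1-\lambda\alpha\ell/n+\alpha^2|w|^2/n+\mathcal R.$$
Since $|\ell|\le C|W|\le C'\sqrt n$, a direct expansion gives the same expression for $f_{\alpha e^{-\lambda/n}}/f_\alpha$. Finally, $\mathbb E_\mu[(1+|W|^2)f_\alpha]$ is bounded by Lemma 8. ∎

### 6.4 Proof of Theorem 2

Let $t=\lfloor\frac{n\log n}{2\lambda}+\theta n\rfloor$. Fix an integer $R\ge2$, and put $t_0=t-Rn$ and $\alpha=\lambda e^{\lambda(R-\theta)}$. Let $X$ start from $\sigma$ at time $0$, and let $X'$ start from $\nu_\alpha$ at time $t_0$.

**The tilted chain.** By reversibility, densities with respect to $\mu$ evolve by $P$, which is a contraction on $L^1(\mu)$. Apply Lemma 9 a total of $Rn$ times, and use $\mathbb E_\mu f_\alpha\to1$. The density of $X'_t$ is then $f_{\lambda e^{-\lambda\theta}}+o(1)$ in $L^1(\mu)$.

For a standard Gaussian $\mathcal N$ and $a\ge0$, we have $\frac12\mathbb E|e^{a\mathcal N-a^2/2}-1|=\operatorname{erf}(a/\sqrt8)$. So Lemma 8 gives
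$$\|\operatorname{Law}(X'_t)-\mu\|_{\rm TV}\to\operatorname{erf}\big(e^{-\lambda\theta}\Theta(z^\infty)/\sqrt8\big).\tag{12}$$

**Merging.** Below, constants do not depend on $R$, and $n$ is large depending on $R$.

We have $U_{I_a}(\sigma)=m_a(e_a-z)$. By Lemma 3, (10) and (11), $W_a(X_{t_0})$ is within $C$ in $L^2$ of
$$\sqrt{nz_a}\,\Big[(1-1/n)^{t_0}(e_a-z)+\varphi_{t_0/n}(z)-z^*\Big]=\alpha w_a/\lambda+o(1).$$
By Lemma 8, $W_a(X'_{t_0})$ is also within $C$ of $\alpha w_a/\lambda$ in $L^2$.

We couple $X_{t_0}$ and $X'_{t_0}$ as follows. Sample their block statistics $W,W'$ independently. Choose two configurations with these statistics that agree at as many sites as possible. Then apply the same uniform block-preserving permutation to both. The marginals are correct by symmetry. Moreover
$$H_{I_a}\le C\sqrt{m_a}\,|W-W'|,\qquad|D|\le\sqrt n\,|W-W'|,\qquad \mathbb E|W-W'|^2\le C.$$

From time $t_0$, run the coupling of Section 5. By Proposition 5 and the exponential moments in Lemma 8, $Z$ and $Z'$ stay in $B_*$ during $[t_0,t]$ with probability at least $1-3n^{-2}$. Apply Lemma 6 with $\Gamma\le Cn$, and use $H_{I_a}\le m_a$ and $|D|\le Cn$ on the exceptional event. For $t-n\le j\le t$, this gives
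$$\mathbb EH_{I_a}(j)\le Ce^{-cR}\sqrt{m_a},\qquad\mathbb E|D(j)|^2\le Cn.$$

For these $j$, (10) and the bound $|\varphi_\tau(z)-z^*|\le Ce^{-\lambda\tau}$ give $\mathbb E|Y(X_j)|^2\le K^2$, where $K$ depends on $\theta$ but not on $R$. The bound on $D$ gives the same for $X'$, after enlarging $K$.

Now apply Lemma 7 from time $t-\lfloor\epsilon n\rfloor$, with $\epsilon=e^{-cR}$. We obtain
$$\limsup_n\|\operatorname{Law}(X_t)-\operatorname{Law}(X'_t)\|_{\rm TV}\le C(\theta)e^{-cR/2}.$$
The limit in (12) does not depend on $R$, so letting $R\to\infty$ proves the profile. Maximizing over $\sigma$ replaces $\Theta$ by $\Theta_*$. Since $\max_\sigma d_\sigma(t)$ is nonincreasing in $t$, inverting the profile gives the formula for $t_{\rm mix}(\varepsilon)$. ∎

## 7. Applications

### 7.1 The Kovchegov–Otto class

Let $z^*$ be the minimizer of $F$. Condition 8.4 of [KO] provides $\delta>0$ and, for each $z$, a path from $z^*$ to $z$ along which $g$ has $\ell^1$-variation at most $(1-\delta/2)\|z-z^*\|_1$. Hence
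$$\|g(z)-z^*\|_1\le(1-\delta/2)\|z-z^*\|_1.$$
So $g$ has no other fixed point, and $Dg(z^*)|_T$ has norm less than $1$. By (4), $z^*$ is nondegenerate. Theorem 2 therefore replaces the bound $O(n\log n)$ of [KO] by an expansion accurate to $o(n)$.

### 7.2 A concave separable model with saddles

Take $q=3$ and $p(x)=x^4/2-x^2/200$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[\frac16,\frac12]$ and supported in $(\frac1{12},\frac7{12})$. Define $f$ on $(0,\infty)$ by
$$f(t)=p(t-\tfrac13)\ \text{ on }[\tfrac16,\tfrac12],\qquad f''(t)=\chi(t)\,p''(t-\tfrac13)+\frac{1-\chi(t)}t.$$
The function $V_0(t)=f(t)-t\log t$ satisfies $V_0''(t)=\chi(t)(p''(t-\frac13)-1/t)\le0$. It thus extends to a smooth concave function on $\mathbb R$. Set $V(z)=\sum_kV_0(z_k)-\epsilon z_1$.

The derivative $f'$ is strictly increasing on $(0,\frac16]$ and on $[\frac12,1]$. Its values on $(\frac16,\frac12)$ lie strictly between $f'(\frac16)$ and $f'(\frac12)$. For $\epsilon=0$, a critical point has all $f'(z_k)$ equal, so all its coordinates lie in $(\frac16,\frac12)$. By compactness, the same holds for small $\epsilon>0$.

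In that region put $u=z-(\frac13,\frac13,\frac13)$. Since $\sum u_k=0$ and $q=3$, we have $\sum u_k^4=\frac12\|u\|_2^4$. Hence
$$F=\tfrac14\|u\|_2^4-\tfrac1{200}\|u\|_2^2-\epsilon z_1.$$
The critical points are $u=x(2,-1,-1)/\sqrt6$ with $x^3-x/100=\epsilon\sqrt{2/3}$. One root exceeds $1/10$, and two lie in $(-1/10,0)$. The Hessian eigenvalues are $3x^2-1/100$ and $x^2-1/100$.

So $F$ has one nondegenerate minimum and two strict saddles, and Theorem 1 gives $t_{\rm mix}\asymp n\log n$. The drift has three zeros, so both the conditions of [KO] and the global Lyapunov condition of [J] fail. For small $\epsilon$, all three critical points are nondegenerate, so this behaviour persists under $C^2$-small perturbations of $V$.

### 7.3 The generalized Curie–Weiss–Potts model

Let $V(z)=-\frac\beta r\sum_k|z_k|^r$, with $\beta>0$ and real $r\ge2$. As in [KO], let $\beta_s$ be the supremum of those $\beta$ for which $g_k(z)<z_k$ whenever $z_k>1/q$.

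**Corollary 10.** If $\beta<\beta_s$, Theorem 2 applies with $\lambda=1-\beta(r-1)/q^{r-1}$. If $\beta\ge\beta_s$, then $t_{\rm mix}\ge cn^{4/3}$.

*Proof.* For $x\in(1/q,1)$, put $y=(1-x)/(q-1)$ and
$$B(x)=\frac{\log(x/y)}{x^{r-1}-y^{r-1}}.$$
Given $z_k=x$, convexity shows that $g_k(z)$ is largest when the other coordinates all equal $y$. At that point, $g_k<x$ is equivalent to $\beta<B(x)$. Hence $\beta_s=\inf B$. Also $B(x)\to\beta_0:=q^{r-1}/(r-1)$ as $x\downarrow1/q$, and $B(x)\to\infty$ as $x\uparrow1$. The uniform vector is critical, with $A=(1-\beta/\beta_0)\,\mathrm{Id}$.

If $\beta<\beta_s$, no other vector is fixed by $g$, and $\beta<\beta_0$. So Theorem 2 applies.

If $\beta\ge\beta_0$, then (S) fails. Indeed, a unique minimizer would be uniform by symmetry, and the Hessian there is not positive definite.

Finally, let $\beta_s\le\beta<\beta_0$, and take the largest $x$ with $B(x)=\beta$. Write $F=\sum f(z_k)$ with $f(t)=t\log t-\beta t^r/r$. Then $f'(x)=f'(y)$, so $(x,y,\dots,y)$ is critical.

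Along the line of vectors of this form, the derivative of $F$ is $(x^{r-1}-y^{r-1})(B(x)-\beta)$. This is positive to the right of the chosen $x$, so the Hessian is nonnegative in the direction of the line. On $\{v\in T:v_1=0\}$ the Hessian equals $f''(y)\|v\|_2^2$, and there are no cross terms. The function $tf''(t)$ is strictly decreasing and, by Rolle's theorem, vanishes in $(y,x)$. Hence $f''(y)>0$.

Thus neither this point nor the uniform vector is a strict saddle. So (S) fails, and Theorem 1(a) applies. ∎

## References

[BBL] A. D. Barbour, G. Brightwell, M. Luczak, *Convergence to equilibrium for density dependent Markov jump processes*, arXiv:2505.12926.

[CHK] V. H. Can, R. van der Hofstad, T. Kumagai, *Glauber dynamics for Ising models on random regular graphs: cut-off and metastability*, arXiv:1912.07798.

[C+] P. Cuff, J. Ding, O. Louidor, E. Lubetzky, Y. Peres, A. Sly, *Glauber dynamics for the mean-field Potts model*, J. Stat. Phys. 149 (2012), 432–477.

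[J] J. Jonasson, *The mixing time of Mean-Field Gibbs-Ornstein-Uhlenbeck processes*, arXiv:2610.08103.

[Ki] Y. Kifer, *The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point*, Israel J. Math. 40 (1981).

[KO] Y. Kovchegov, P. T. Otto, *Rapid mixing of Glauber dynamics of Gibbs ensembles via aggregate path coupling and large deviations methods*, arXiv:1312.6728.

[KP] L. Karageorgiou, K.-I. Prodromidis, *Limit profile for the high-temperature Curie-Weiss model*, arXiv:2510.18793.

[La] H. Lacoin, *The cutoff profile for the simple exclusion process on the circle*, Ann. Probab. 44 (2016).

[LE] M. B. Li, M. A. Erdogdu, *Riemannian Langevin algorithm for solving semidefinite programs*, arXiv:2010.11176.

[LLP] D. A. Levin, M. J. Luczak, Y. Peres, *Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability*, Probab. Theory Related Fields 146 (2010).

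[Lo] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS, 1965; *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria, Bologna, 1984.

[LP] D. A. Levin, Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.

[MS] G. Menz, A. Schlichting, *Poincaré and logarithmic Sobolev inequalities by decomposition of the energy landscape*, Ann. Probab. 42 (2014).

[Pe] R. Pemantle, *Nonconvergence to unstable points in urn models and stochastic approximations*, Ann. Probab. 18 (1990).

[SMZ] R. J. Samanta, S. Mukherjee, J. Zhang, *Mixing phases and metastability for the Glauber dynamics on the p-spin Curie-Weiss model*, arXiv:2412.16952.

[SSTC] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics, Part I*, World Scientific, 1998.
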